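# Closed manifolds locally isometric to symmetric spaces of signature (2,n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kath and Lyko determined which indecomposable non-semisimple symmetric spaces of signature (2,2) have compact quotients. We prove that every closed manifold locally isometric to such a space is geodesically complete, so their list is also the list of local models. For all n, we show that in signature (2,n) only plane waves satisfying a trace condition can have compact quotients. In signature (2,3) we determine exactly which spaces have them.

## 1. Introduction

Unless stated otherwise, $X$ is a simply connected, indecomposable, non-semisimple symmetric space of signature $(2,n)$, $n\ge2$, with two negative directions. A *closed model* of $X$ is a closed connected manifold locally isometric to $X$. The geodesically complete closed models are the *compact quotients* $\Gamma\backslash X$.

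Two families play a special role.

- A *plane wave of rank one* is $X_B=\mathbb R\times E\times\mathbb R$ with metric
$$2\,du\,dv+\langle dx,dx\rangle+\langle Bx,x\rangle\,du^2 .$$
Here $E=\mathbb R^{1,n-1}$, and $B$ is invertible and self-adjoint, with complex eigenvalues $\lambda_1^2,\dots,\lambda_n^2$.
- A *plane wave of rank two* is $\mathbb R^2\times\mathbb R^{n-2}\times\mathbb R^2$ with metric
$$2\,du_1dv_1+2\,du_2dv_2+\sum_j\big(dx_j^2+x_j^2\,\lambda_j(du)^2\big).$$
Here each $\lambda_j$ is a non-zero real or purely imaginary linear form on $\mathbb R^2$.

The *trace condition* says that $\sum_j\pm\lambda_j=0$ for some choice of signs. We call $X$ *exceptional* if $\dim X=5$ and its transvection group is nilpotent.

### Known results

Kath and Lyko [KL, Theorem 1.1], completing work of Maeta [Ma1], proved that for $n=2$ the space $X$ has a compact quotient if and only if $X=X_{\pm\mathrm{id}}$. In their notation these are the spaces $X_1(\varepsilon,-\varepsilon,1)$.

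Hanounah [Ha] proved that a closed model of a rank one plane wave is complete in two cases: when $n=2$ and the model is *Kleinian* (a quotient of a domain in $X$), and when its transition maps are transvections. Closed Kleinian flat manifolds of signature (2,2) are complete [DGH], as are all closed locally symmetric Lorentz manifolds [AH]. Morita [Mo] gave a general cohomological obstruction to closed models.

In higher dimensions, Maeta [Ma2] found series of examples with and without compact quotients. Kath and Olbrich [KO2] treated the Lorentzian case, where the trace condition and constructions from algebraic units already appear. I know of no earlier classification in index two beyond dimension four.

### New results

**Theorem A.** *Let $n\geq 2$ be arbitrary. If $X$ has a compact quotient, then $X$ is a plane wave of rank one or two satisfying the trace condition. If $X$ is not exceptional, the existence of a closed model suffices for this conclusion.*

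**Theorem B.** *Suppose that $X$ is neither exceptional nor a space $X_B$ for which $B$ has a Lorentzian eigenspace of dimension at least three. Then every closed model of $X$ is complete.*

**Theorem C.**

1. *For $n=2$, every closed model is complete, and one exists if and only if $X=X_{\pm\mathrm{id}}$.*
2. *For $n=3$, the space $X$ has a compact quotient if and only if $X=X_B$, where $B$ is diagonalisable over $\mathbb C$ and the $\lambda_j$ can be chosen so that $\lambda_1+\lambda_2+\lambda_3=0$ and one of the following holds:*
   - *(a) the $\lambda_j$ are purely imaginary and have rational ratios;*
   - *(b) $\lambda_1=\lambda_2\in\mathbb R$;*
   - *(c) no $\lambda_j$ is purely imaginary, and $\prod_j(T-e^{t\lambda_j})\in\mathbb Z[T]$ for some real $t\neq0$.*

   *If $X$ is not exceptional, every closed model is complete.*

**Corollary D.** *Every closed locally symmetric manifold of signature (2,2) whose curvature is not constant is geodesically complete.*

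Thus C(1) removes the completeness hypothesis from the Kath–Lyko theorem and the Kleinian hypothesis from Hanounah's. For $n\ge4$ we obtain only necessary conditions for existence. We do not settle completeness in general for the spaces excluded from Theorem B.

## 2. Four general lemmas

In Lemmas 1 and 3, $M$ is any closed connected $(G,X)$-manifold, with developing map $\mathrm{dev}:\widetilde M\to X$ and holonomy group $\Gamma$. Lemma 1 follows [BL, Mo] and [GH].

**Lemma 1.** *Suppose $G$ preserves a volume form $\mathrm{vol}$ on $X$.*

*(a) If $Y\to X$ is a $G$-equivariant bundle with contractible fibres, the natural map $\Omega(X)^G\to\Omega(M)$ extends to a homomorphism of differential algebras $\Omega(Y)^G\to\Omega(M)$.*

*(b) If $X$ is contractible, $\Gamma$ preserves no contractible submanifold of positive codimension.*

*Proof.* A bundle over $M$ with contractible fibres has a section, unique up to homotopy. For (a), pull back by an equivariant lift of $\mathrm{dev}$ to $Y$. For (b), the number $\int_Mf^*\mathrm{vol}$ is the same for all equivariant maps $f:\widetilde M\to X$. It is non-zero for $\mathrm{dev}$, and zero for a map into the submanifold. ∎

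The next proof uses the device of Milnor's proof of the hairy ball theorem [Mi2]. Write the Jacobi equation in the direction $V$ as $J''=B_VJ$.

**Lemma 2.** *Let $M$ be closed, oriented and locally symmetric. Let $V$ be a vector field such that $B_V$ has the same eigenvalues $\lambda_1^2,\dots,\lambda_d^2$, counted with multiplicity, at every point. Then $\sum\pm\lambda_j=0$ for some choice of signs.*

*Proof.* For small $t$, the map $f_t(p)=\exp_p(tV_p)$ is defined and homotopic to the identity. Write $f_t^*\mathrm{vol}=D(p,t)\,\mathrm{vol}$, so that $\int_MD(\cdot,t)\,\mathrm{vol}=\mathrm{Vol}(M)$.

The function $D(p,\cdot)$ is a determinant of Jacobi fields in a parallel frame, and $B_V$ is constant in that frame. Decompose into generalised eigenspaces. A row belonging to $\lambda_j^2$ consists of combinations of the functions $t^ke^{\pm\lambda_jt}$, with $k<2d$.

So there is a polynomial $P$, independent of $p$ and with only signed sums as roots, such that $P(\partial_t)D=0$. Integrating gives $P(0)\mathrm{Vol}(M)=0$. ∎

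The third lemma is a standard type of completeness argument; compare [Fr, Ha].

**Lemma 3.** *Let $X=X_0\to\dots\to X_k$ be $G$-equivariant bundles with connected, simply connected fibres. Suppose each vertical tangent bundle has a $G$-invariant Riemannian metric. Then $\mathrm{dev}$ maps each component of a fibre of $\widetilde M\to X_k$ bijectively onto a fibre of $X\to X_k$.*

*Proof.* The maps to $X_i$ define nested foliations $\mathcal F_i$ of $M$. Choose a Riemannian metric on $M$ inducing the given metrics on $T\mathcal F_i/T\mathcal F_{i-1}$.

A leaf of $\mathcal F_i$ in $\widetilde M$ is complete and maps to a fibre of $X_{i-1}\to X_i$ by a Riemannian submersion. This map is therefore a fibre bundle. Its base is simply connected, so its fibres are single leaves of $\mathcal F_{i-1}$. Induct on $i$. ∎

We will use Milnor's theorem [Mi1] that discrete subgroups of connected amenable Lie groups are virtually polycyclic. The following hull construction goes back to Malcev and Auslander; see [Ra].

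**Lemma 4.** *Let $\Gamma\subset G$ be discrete and act properly on $X$. Let $N$ and $N\rtimes K$ be closed normal subgroups of $G$, with $N$ simply connected nilpotent and $K$ compact. Put $\Gamma_0=\Gamma\cap NK$. There is a connected subgroup $U\subset N$, the hull, such that $U$ and $\Gamma_0$ are cocompact in a common closed subgroup, and the following hold.*

*(a) $U$ acts properly and freely on $X$. In particular, no non-zero element of $\mathfrak u$ vanishes at a point of $X$.*

*(b) $\Gamma$ normalises $U$ and preserves a lattice in $\mathfrak u$ for which the lower central series is rational.*

*(c) $U$ acts simply transitively on every closed contractible $N$-orbit $F$ that lies in $\Gamma_0C$ for some compact $C$.*

*If $K$ is trivial, then $\Gamma_0\subset U$.*

*Proof.* The real algebraic group $N\rtimes K$ has polynomial growth, so $\Gamma_0$ is virtually nilpotent. The identity component of its Zariski closure $Z$ is $U\times T$, with $U\subset N$ and $T$ a compact torus. The projection $\Lambda$ of $\Gamma_0\cap(U\times T)$ to $U$ is discrete and Zariski dense, hence a lattice.

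Thus $\Gamma_0$ and $U$ are cocompact in $Z$, and $U$ acts properly. Since $U$ has no non-trivial compact subgroup, (a) follows. The construction is invariant under conjugation by $\Gamma$, so the $\mathbb Z$-span of $\log\Lambda$ gives (b). In (c), $U\backslash F$ is a closed contractible manifold, hence a point. ∎

## 3. The structure of X

Let $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-$ be the transvection algebra, with its involution $\theta$ and invariant inner product. We use the following part of the Kath–Olbrich classification [KO1, Theorem 7.10], recalled in [KL, §4.1].

One has $\mathfrak g=\mathfrak l^*\oplus\mathfrak a\oplus\mathfrak l$, with $\theta$-invariant summands. Here $\mathfrak l$ carries a Lie algebra structure, and $(\rho,\mathfrak a)$ is a semisimple orthogonal $\mathfrak l$-module. The spaces $\mathfrak l$ and $\mathfrak l^*$ are isotropic, dually paired, and orthogonal to $\mathfrak a$. The brackets are $[\mathfrak l^*,\mathfrak l^*\oplus\mathfrak a]=0$ and
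$$[x,y]=\gamma(x,y,\cdot)+\alpha(x,y)+[x,y]_{\mathfrak l},\qquad [x,z]=\mathrm{ad}^*(x)z,$$
$$[x,a]=\rho(x)a-\langle a,\alpha(x,\cdot)\rangle,\qquad [a,a']=\langle\rho(\cdot)a,a'\rangle .$$
Here $\gamma$ is a 3-form and $\alpha$ is a $\theta$-equivariant $\mathfrak a$-valued 2-cocycle. By changing the splitting we may change $\alpha$ by any equivariant coboundary. The ideal $\mathfrak l^*$ is invariant under all automorphisms of $\mathfrak g$.

There are five types:

- **I.** $\mathfrak l=\mathfrak l_-=\mathbb R$.
- **II.** $\mathfrak l=\mathfrak l_-=\mathbb R^2$.
- **III.** $\mathfrak l$ is the Heisenberg algebra, $[e_1,e_2]=e_3$.
- **IV.** $[e_1,e_2]=e_3$ and $[e_1,e_3]=-\varepsilon e_2$, with $\varepsilon=\pm1$.
- **V.** $\mathfrak l$ is simple of dimension three.

In types II–V, $\mathfrak l_-=\mathrm{span}(e_1,e_2)$ and $\mathfrak a_-$ is positive definite. In types III–V, $\mathfrak l_+=\mathbb Re_3$. We write $\sigma^i$ for the dual basis, and put $\mathfrak a_0=\mathfrak a^{\mathfrak l}$ and $\mathfrak a_1=\rho(\mathfrak l)\mathfrak a$.

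Let $G$ be the identity component of the isometry group, which has finite index. Let $H$ be the stabiliser of the base point $o$. The Lie algebra of $G$ is $\mathfrak i=\mathfrak h\oplus\mathfrak g_-$, where $\mathfrak h$ consists of the skew derivations of $\mathfrak g$ commuting with $\theta$ [KL, §2]. We pass to finite covers freely, so closed models are $(G,X)$-manifolds.

**(F1)** The kernel of the action of $\mathfrak i$ on $\mathfrak g$ is the centre $\mathfrak z$ of $\mathfrak g$. It lies in $\mathfrak g_-$, and it is totally isotropic because $X$ is indecomposable. In types II–V, a vector of $\mathfrak a_0$ orthogonal to all values of $\alpha$ is central, hence zero.

**(F2)** A skew derivation $\delta$ of $\mathfrak g$ induces maps $\delta_{\mathfrak l}$ on $\mathfrak l$ and $\delta_{\mathfrak a}$ on $\mathfrak a$. Let $\tau:\mathfrak l\to\mathfrak a$ be the $\mathfrak a$-component of $\delta|_{\mathfrak l}$. Applying $\delta$ to the brackets gives
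$$[\delta_{\mathfrak a},\rho(x)]=\rho(\delta_{\mathfrak l}x),\tag{1}$$
$$\delta_{\mathfrak a}\alpha(x,y)+\tau[x,y]_{\mathfrak l}=\alpha(\delta_{\mathfrak l}x,y)+\alpha(x,\delta_{\mathfrak l}y)+\rho(x)\tau y-\rho(y)\tau x.\tag{2}$$

**(F3)** A skew map $\mathfrak g\to\mathfrak l^*$ is given by a 2-form on $\mathfrak l$, and the $\theta$-invariant 2-forms form a line. So in types III–V, an element of $\mathfrak h$ mapping $\mathfrak g$ into $\mathfrak l^*$ is a multiple of $\sigma^3$.

**(F4)** In types II–IV, $\rho$ kills $[\mathfrak l,\mathfrak l]$, and $\rho(\mathfrak l)$ consists of commuting semisimple operators. By (1), $(\mathrm{ad}\,\rho(x))^2\delta_{\mathfrak a}=0$. Hence $\delta_{\mathfrak a}$ commutes with $\rho(\mathfrak l)$, and $\rho\circ\delta_{\mathfrak l}=0$.

Moreover $\mathfrak a_-$ is definite, $(\mathfrak a_1)_+=\rho(\mathfrak l_-)\mathfrak a_-$, and $\dim(\mathfrak a_0)_+\le1$ by (F1). So $H$ acts on $\mathfrak a$ through a compact group commuting with $\exp\rho(\mathfrak l)$. Consequently, the Zariski closure of the image of $G$ in $\mathrm{GL}(\mathfrak a)$ consists of semisimple operators.

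**(F5)** Suppose $\mathfrak g$ is solvable. Connected subgroups of the simply connected group with Lie algebra $\mathfrak g$ are closed, with quotients diffeomorphic to Euclidean spaces. So $X$ is contractible, and non-zero elements of $\mathfrak z$ have no periodic orbits. The maximal torus of the nilradical $N$ of $G$ is central, hence trivial. Thus $N$ is simply connected.

Call $X$ *distal* if $H$ acts on $\mathfrak g_-$ with eigenvalues of modulus one. Then $H$, being the identity component of an algebraic group, is a semidirect product of a unipotent normal subgroup and a compact group. It therefore preserves a flag $(\mathfrak m_i)$ in $\mathfrak g_-$ and Euclidean metrics on the successive quotients. The subalgebras $\mathfrak g_+\oplus\mathfrak m_i$ give a tower as in Lemma 3, ending in a point. Hence *closed models of a distal $X$ with solvable $\mathfrak g$ are complete*.

### The plane waves

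Suppose $\mathfrak l=\mathfrak l_-$ is abelian and $\alpha=\gamma=0$, where now $\rho$ need not be semisimple. In the coordinates $\exp(u)\exp(x+v)\cdot o$, the Maurer–Cartan form gives the metric
$$2\langle du,dv\rangle+\langle dx,dx\rangle+\langle\rho(du)^2x,x\rangle .$$
This identifies three cases as plane waves.

- *Type I.* The space $\mathfrak a_0$ is central and non-degenerate, hence zero. So $X=X_B$.
- *Type II with $\alpha=0$.* Again $\mathfrak a_0=0$. Diagonalising the commuting symmetric operators $\rho(x)\rho(y)$ on $\mathfrak a_-$ gives a plane wave of rank two.
- *Type IV with $\alpha(e_2,e_3)=0$.* The form $\langle[\cdot,\cdot],\cdot\rangle$ vanishes on $(\sigma^1)^\perp$. So $\mathfrak g$ has the above shape, with $\mathbb Re_1$ acting on $\{e_1,\sigma^1\}^\perp$. This action is invertible because $\mathfrak z=\mathbb R\sigma^1$ by (F1). So $X=X_B$.

## 4. Proof of Theorem A

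We exclude all remaining cases and then prove the trace condition. Let $M$ be a closed model, assumed complete if $X$ is exceptional.

### 4.1. Type V

By Whitehead's lemma we may assume $\alpha=0$. Then $\mathfrak a_0=0$, and hence $\mathfrak a_+=\rho(\mathfrak l_-)\mathfrak a_-$. Write $\mathfrak g=\mathfrak n\rtimes\mathfrak l$, with $\mathfrak n=\mathfrak l^*\oplus\mathfrak a$ and a $\theta$-invariant Levi factor inside $\mathfrak l^*\oplus\mathfrak l$.

Let $\mathfrak k$ be the algebra of skew endomorphisms of $\mathfrak a$ commuting with $\theta$ and $\rho$. It acts faithfully on $\mathfrak a_-$ and generates a compact group.

We have $\mathfrak h=\mathfrak g_+\oplus\mathfrak k$. Indeed, given $\delta\in\mathfrak h$, subtract elements of $\mathfrak l_+$ and $\mathfrak k$ to obtain $\delta_{\mathfrak l}=\delta_{\mathfrak a}=0$. By (2), $\tau$ is then a cocycle, so it can be removed by an element of $\mathfrak a_+$. Now apply (F3).

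Thus $G=N\rtimes R$ and $H=N_+\rtimes R_+$, where $R$ and $R_+$ have Lie algebras $\mathfrak l\oplus\mathfrak k$ and $\mathfrak l_+\oplus\mathfrak k$. The space $X$ fibres over $S=R/R_+$, with the contractible $N$-orbits as fibres. The surface $S$ is the sphere, the hyperbolic plane, or the universal cover of the de Sitter plane. Let $\omega$ be its area form.

**Step 1: $\omega$ is not exact on $M$.** The bundle $Y=G/R_+\to X$ has contractible fibres. Its invariant forms make up the double complex
$$\big(\Lambda(\mathfrak l/\mathfrak l_+)^*\otimes\Lambda\mathfrak n^*\big)^{\mathfrak l_+\oplus\mathfrak k}.$$
This complex splits according to the $\mathfrak l$-isotypic components of $\Lambda\mathfrak n^*$.

For a non-trivial irreducible module $V$ one has $H^*(\mathfrak l,\mathfrak l_+;V)=0$: the complexified complex is the short exact sequence of weight spaces $V_0\to V_2\oplus V_{-2}\to V_0$. Taking $\mathfrak k$-invariants preserves exactness. So all non-trivial components are acyclic.

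Write $\mathrm{vol}=\omega\wedge\nu$ with $\nu\in\Lambda\mathfrak n^*$, and let $\nu_0$ be the $\mathfrak l$-invariant part of $\nu$. Then $\nu_0$ is closed, and $\mathrm{vol}-\omega\wedge\nu_0$ has an invariant primitive. By Lemma 1(a), exactness of $\omega$ on $M$ would force $\mathrm{Vol}(M)=0$.

This excludes the de Sitter plane, where $\omega$ is the curvature of an invariant principal $\mathbb R$-bundle. For the hyperbolic plane, it shows that no finite-index subgroup of $\Gamma$ fixes a point of the closed disc, since the stabiliser of such a point preserves a primitive of $\omega$.

**Step 2: the hull.** In both remaining cases $R_+$ is compact. Lemma 3 applies to $X\to G/(\exp(\mathfrak l^*)H)\to S\to\mathrm{pt}$, so $M=\Gamma\backslash X$.

For the sphere, apply Lemma 4 with $K=R$.

For the hyperbolic plane, we use Auslander's theorem [Ra, 8.24]: modulo a closed connected solvable normal subgroup, the closure of a discrete group has solvable identity component. Together with Step 1, this shows that the image of $\Gamma$ in $\mathrm{PSL}_2(\mathbb R)$ is discrete. Apply Lemma 4 with the compact group $K=\ker(R\to\mathrm{PSL}_2(\mathbb R))$.

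In both cases $U$ is simply transitive on $N\cdot o$. So $\mathfrak n=\mathfrak u\oplus\mathfrak n_+$.

**Step 3: a fixed point.** The ideal $\mathfrak u\cap(\mathfrak l^*\oplus\mathfrak a_+)$ of the nilpotent algebra $\mathfrak u$ has dimension two. So it contains an element $z+b\neq0$ that is central in $\mathfrak u$, with $z\in\mathfrak l^*$ and $b\in\mathfrak a_+$.

Then $[b,\mathfrak n]=[b,\mathfrak n_+]\subset\mathfrak g_+$, so $[b,\mathfrak a_-]=0$. This gives $\rho(\mathfrak l_-)b=0$, and hence $b\in\mathfrak a_0=0$. Thus $\mathfrak u\cap\mathfrak l^*\ne0$.

In the hyperbolic case $\Gamma$ acts irreducibly on $\mathfrak l^*$ by Step 1, so $\sigma^3\in\mathfrak u$. In the spherical case every line of $\mathfrak l^*$ is conjugate to $\mathbb R\sigma^3$. Since $\sigma^3$ vanishes at $o$, both contradict Lemma 4(a).

### 4.2. Types II and III

Since $\mathfrak l$ is nilpotent, $H^*(\mathfrak l,\mathfrak a_1)=0$. So we may assume that $\alpha$ takes values in $\mathfrak a_0$. In type III we may also assume $\alpha(e_1,e_2)=0$. By (F1), the values of $\alpha$ span $\mathfrak a_0$, and $\mathfrak z=\mathfrak l_-^*$.

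In type II we assume $\alpha\ne0$ and put $c=\alpha(e_1,e_2)$, so that $\langle c,c\rangle\neq0$. In type III we put $c=\sigma^3$. Here $\alpha\neq0$ automatically, since otherwise $e_3-\gamma(e_1,e_2,e_3)\sigma^3\in\mathfrak g_+$ would be central.

**Step 1: type II with $\rho=0$.** These are the spaces $N(\kappa)$ of [KL, §4.4], for which $G=\hat G\rtimes\mathrm{SL}_2(\mathbb R)$, with $\hat G$ the transvection group. On the $\mathbb R$-bundle $\hat G\to X$, take left-invariant forms $\vartheta^i,\varphi,\zeta^i$ dual to $e_i,c,\sigma^i$.

Then $d\varphi=-\vartheta^1\wedge\vartheta^2$, and each $d\zeta^i$ is divisible by $\varphi$. So the $G$-invariant form $\varphi\wedge\zeta^1\wedge\zeta^2$ is a primitive of $\pm\mathrm{vol}$. This contradicts Lemma 1(a). We exclude this case from now on.

**Step 2: the isotropy.** Let $\delta\in\mathfrak h$ and $\kappa=\mathrm{tr}(\delta_{\mathfrak l}|_{\mathfrak l_-})$. If $\rho\neq0$, then $\delta_{\mathfrak l}|_{\mathfrak l_-}$ is singular by (F4).

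In type II, (2) gives $\delta_{\mathfrak a}c=\kappa c$. So $\kappa=0$ and $\delta_{\mathfrak l}$ is nilpotent.

In type III, (2) shows that $\delta_{\mathfrak l}+\kappa$ is skew for the non-zero semidefinite form $q(x)=|\alpha(x,e_3)|^2$ on $\mathfrak l_-$. If $q$ is definite, taking traces gives $\kappa=0$. If $q$ has rank one, then $\delta_{\mathfrak l}$ preserves $\ker q$ and has eigenvalues $p,-2p$ on $\mathfrak l_-$. In that case $p=0$ unless $\rho=0$, and then $X$ is exceptional.

Thus $X$ is distal or exceptional, so $M=\Gamma\backslash X$. In all cases $\mathfrak h$ acts on $\mathfrak l_-$ through a solvable algebra. Hence $G$ has compact Levi factor, and $G/N$ is the product of a vector group and a compact group.

By Milnor's theorem, after passing to finite index we may assume that $[\Gamma,\Gamma]\subset N$ and that the Zariski closure $A$ of $\mathrm{Ad}\,\Gamma$ in $\mathrm{GL}(\mathfrak g)$ is Zariski connected.

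Let $U$ be the hull of $\Gamma\cap N$. Let $\mathfrak w$ be the Lie algebra of the unipotent radical $A_u$ of $A$. Then $[\mathfrak w,\mathfrak w]\subset\mathrm{ad}\,\mathfrak u$, and $\mathfrak w$ preserves $\mathfrak u\cap\mathfrak g$. The elements of $\mathfrak w$ are skew derivations, with $\delta_{\mathfrak a}=0$ by (F4).

**Step 3: two derivations.** The space $\mathfrak j=\mathbb Rc\oplus\mathfrak z$ is $G$-invariant, and $H$ fixes the line $\mathbb Rc$. The map $x\mapsto[x,c]$ is an isomorphism $\mathfrak l_-\to\mathfrak z$. So $X$ fibres equivariantly over the affine plane $S=\mathbb P(\mathfrak j)\setminus\mathbb P(\mathfrak z)$.

Every element of $\mathfrak j\setminus\mathfrak z$ is conjugate to a multiple of $c$, and so has a zero. Therefore
$$\mathfrak u\cap\mathfrak j\subset\mathfrak z.\tag{3}$$

A maximal torus of the solvable group $A$ fixes a point of $S$. The $A$-orbit of this point is an $A_u$-orbit, hence closed and contractible. By Lemma 1(b), applied to its preimage in $X$, it is all of $S$.

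By Engel's theorem, choose the basis $e_1,e_2$ so that, modulo $[\mathfrak l,\mathfrak l]$, the algebra $\mathfrak w$ maps $e_1$ into $\mathbb Re_2$ and kills $e_2$. By transitivity there are $\delta_1,\delta_2\in\mathfrak w$ with $\delta_ic=[e_i,c]$.

Write $\delta_{i,\mathfrak l}e_1\equiv k_ie_2$. Then $[\delta_2,\delta_1]c=k_2[e_2,c]$. If $k_2\ne0$, replace $\delta_2$ by $[\delta_2,\delta_1]/k_2$. So we may assume $k_2=0$, and we put $k=k_1$.

By skewness, $\delta_i-\mathrm{ad}\,e_i$ takes values in $c^\perp$. Split the map $\tau_i$ belonging to $\delta_i$ as $\tau_i^0+\tau_i^1$, according to $\mathfrak a=\mathfrak a_0\oplus\mathfrak a_1$. By (2), $\tau_i^1$ is a cocycle, so $\tau_i^1=\rho(\cdot)b_i$ for some $b_i$.

Put $\delta=[\delta_1,\delta_2]\in\mathrm{ad}\,\mathfrak u$. By (F4), its map $\tau$ is
$$\tau=\tau_1^0\delta_{2,\mathfrak l}-\tau_2^0\delta_{1,\mathfrak l}.\tag{4}$$

**Step 4: contradiction in type II.** Here $\delta_{2,\mathfrak l}=0$ and $\tau_i^0=\alpha(e_i,\cdot)$. So $\delta_{\mathfrak l}=0$ and $\tau=0$. By skewness,
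$$\langle\delta e_1,e_2\rangle=\langle\tau_1e_1,\tau_2e_2\rangle-\langle\tau_2e_1,\tau_1e_2\rangle=\langle c,c\rangle .$$
The terms involving $b_1,b_2$ cancel because $\rho(e_1)$ and $\rho(e_2)$ commute. Thus $\delta=\mathrm{ad}\,c$, and $\mathfrak u$ meets $c+\mathfrak z$. This contradicts (3).

**Step 5: contradiction in type III.** Here
$$\delta_{1,\mathfrak l}:(e_1,e_2,e_3)\mapsto(ke_2,e_3,0),\qquad\delta_{2,\mathfrak l}:(e_1,e_2,e_3)\mapsto(-e_3,0,0).$$
So $\delta_{\mathfrak l}=0$. Equation (2) at $(e_1,e_2)$ gives $\tau_ie_3=\alpha(e_i,e_3)$.

We claim that $k\,\tau_2^0e_2=0$. Suppose $k\ne0$. Then (2) for $\delta_1$ at $(e_1,e_3)$ gives $\alpha(e_2,e_3)=0$, so $\mathfrak a_0=\mathbb R\alpha(e_1,e_3)$. The identity $\sum_{\rm cyc}\langle\delta_2e_1,[e_2,e_3]\rangle=0$, valid for every skew derivation, now reads $\langle\tau_2e_2,\alpha(e_3,e_1)\rangle=0$. This proves the claim.

Equation (4) therefore gives $\tau=\alpha(e_3,\cdot)$. So $\delta-\mathrm{ad}\,e_3$ maps $\mathfrak g$ into $\mathfrak l^*$.

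An element of $\mathfrak i$ with this property lies in $\mathfrak l^*\oplus\mathfrak a$. For its $\mathfrak h$-component this is (F3). Its $\mathfrak g_-$-component projects to the centre of $\mathfrak l$, which meets $\mathfrak l_-$ trivially.

Hence $\mathfrak u$ contains some $\xi\in e_3+\mathfrak a+\mathfrak l^*$. Choose $i$ with $\alpha(e_i,e_3)\neq0$. Then $\delta_i\xi\in\alpha(e_i,e_3)+\mathfrak l^*$ and $\delta_i^2\xi\in\mathfrak u\cap\mathfrak l^*$. But
$$\langle\delta_i^2\xi,\xi\rangle=-|\alpha(e_i,e_3)|^2\neq0,$$
whereas $\xi\perp\mathfrak z$. This contradicts (3).

### 4.3. Type IV with $w:=\alpha(e_2,e_3)\neq0$

We have $w\in\mathfrak a_-$, and the cocycle condition gives $w\in\mathfrak a_0$. Put $\mathfrak l'=\mathrm{span}(e_2,e_3)$.

**Step 1: the group.** A derivation of $\mathfrak l$ commuting with $\theta$ is a scalar $\mu$ on $\mathfrak l'$ and maps $e_1$ into $\mathbb Re_2$. For $\delta\in\mathfrak h$, equation (2) gives $\delta_{\mathfrak a}w=2\mu w$, so $\mu=0$. Hence $\delta_{\mathfrak l}\in\mathbb R\,\mathrm{ad}\,e_3$. So $X$ is distal and $M=\Gamma\backslash X$.

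Since $\mathfrak l$ has trivial centre, the projection $\mathfrak g\to\mathfrak l$ extends to a homomorphism $\pi:\mathfrak i\to\mathfrak l$. Let $L$ be the simply connected group of $\mathfrak l$. The map $\pi$ integrates on $H$, and $G/H$ is contractible, so it integrates to $\pi:G\to L$. Let $t:G\to L/\exp\mathfrak l'=\mathbb R$ be the induced character.

By (F4), the nilradical is
$$\mathfrak n=\{\xi\in\mathfrak i:\pi\xi\in\mathfrak l',\ \xi_{\mathfrak a}=0\}.$$
By distality, $\ker t=N\rtimes K$ with $K$ compact. Let $U$ be the hull of $\Gamma\cap\ker t$, and put $W=\pi(\mathfrak u)\subset\mathfrak l'$. Cocompactness gives $t(\Gamma)\ne0$.

Write $\xi\in\mathfrak n$ as $\pi\xi+p+\delta$, with $p\in\mathfrak l^*_-\oplus\mathfrak a_-$, $\delta\in\mathfrak h$ and $\delta_{\mathfrak l}=\delta_{\mathfrak a}=0$. Let $\tau_\xi$ be the restriction to $\mathfrak l'$ of the map $\tau$ belonging to $\delta$.

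By (2), $\tau_\xi[e_1,y]_{\mathfrak l}=\rho(e_1)\tau_\xi y$. So $\tau_\xi$ takes values in $\mathfrak a_1\subset w^\perp$, with $\tau_\xi e_2\in\mathfrak a_-$ and $\tau_\xi e_3=\rho(e_1)\tau_\xi e_2\in\mathfrak a_+$. Using (F3), we find for $\xi,\eta\in\mathfrak n$ that
$$[\xi,\eta]\in\alpha(\pi\xi,\pi\eta)+\tau_\xi\pi\eta-\tau_\eta\pi\xi+\mathfrak l^*.\tag{5}$$

**Step 2: a term of the lower central series of $\mathfrak u$ that lies in $\mathfrak l^*$ lies in $\mathbb R\sigma^1$.** Suppose not.

If $\varepsilon=1$, every element of $\mathfrak l^*\setminus\mathbb R\sigma^1$ is conjugate to a multiple of $\sigma^3$. This contradicts Lemma 4(a).

If $\varepsilon=-1$, an element $g\in\Gamma$ fixes $\sigma^1$ and has eigenvalues $e^{\pm t(g)}$ on $\mathfrak l^*/\mathbb R\sigma^1$. Its determinant on the given term is $\pm1$, by Lemma 4(b). So the term surjects onto $\mathfrak l^*/\mathbb R\sigma^1$. It then contains some $\sigma^3+s\sigma^1$, which is conjugate to $\sigma^3$, again a contradiction.

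By (5), $[\mathfrak u,[\mathfrak u,\mathfrak u]]\subset\mathfrak l^*$. Step 2 therefore gives
$$\langle[\xi,\eta],[\eta,e_2]\rangle=0\qquad(\xi,\eta\in\mathfrak u).\tag{6}$$

**Step 3: $W\ne\mathfrak l'$.** Otherwise choose $\xi,\eta\in\mathfrak u$ with $\pi\xi=e_2$ and $\pi\eta=e_3$. Then (6) reads
$$0=\langle w+\tau_\xi e_3-\tau_\eta e_2,\,-w+\tau_\eta e_2\rangle=-|w|^2-|\tau_\eta e_2|^2,$$
which is impossible.

**Step 4: $t(\Gamma)$ is discrete.** Suppose it is dense.

If $W=0$, then $\pi(\Gamma)$ is abelian. It contains an element with small non-zero $t$, whose centraliser in $L$ is conjugate to $\exp\mathbb Re_1$. So $\Gamma$ preserves an embedded line in the plane $L/\exp\mathbb Re_3$. Its preimage in $X$ contradicts Lemma 1(b).

If $W$ is a line, its invariance forces $\varepsilon=-1$. Then one of $e^{\pm t(g)}$ is an eigenvalue of the integer matrix $\mathrm{Ad}(g)|_{\mathfrak u}$, for every $g\in\Gamma$. For $|t(g)|\le1$ all eigenvalues of these matrices are bounded, because $t^{-1}[-1,1]/N$ is compact. So only finitely many characteristic polynomials occur, contradicting density.

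**Step 5: contradiction.** By Lemma 4(c), $U$ is transitive on each fibre of $X\to G/\ker t$. So $W+\mathbb R\,e^{s\,\mathrm{ad}\,e_1}e_3=\mathfrak l'$ for all $s$. By Step 3 and the $\Gamma$-invariance of $W$, this forces $\varepsilon=-1$ and $W=\mathbb R(e_2\pm e_3)$.

Fix $g\in\Gamma$ with $t(g)\neq0$. Choose $\xi\in\mathfrak u$ with $\pi\xi=e_2\pm e_3$, lying in the corresponding generalised eigenspace of $\mathrm{Ad}\,g$. The eigenvalues of $g$ on $\mathfrak i/\mathfrak g$ have modulus one by distality, so $\xi\in\mathfrak g$.

For $\eta\in\mathfrak u\cap\ker\pi$, equation (6) gives $|\tau_\eta e_2|^2=0$, so $\tau_\eta=0$. By (5) and Step 2, $[\mathfrak u,\mathfrak u]\subset\mathbb R\sigma^1$.

By transitivity there is $\eta=w+\delta\in\mathfrak u$ with $\delta\in\mathfrak h$. Then $\pi\eta\in W\cap\mathbb Re_3=0$, so $[\eta,e_2]\in\mathfrak l^*$. Since $\delta e_2\in\mathfrak g_-$ is orthogonal to $e_3$,
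$$\langle[\eta,\xi],e_2\rangle=-\langle e_2\pm e_3,[\eta,e_2]\rangle=\mp\langle e_3,[w,e_2]\rangle=\mp|w|^2\ne0 .$$
This contradicts $[\mathfrak u,\mathfrak u]\subset\mathbb R\sigma^1$.

### 4.4. The trace condition

We now know that $X$ is a plane wave. The non-zero eigenvalues of $B_V=(\mathrm{ad}\,V)^2|_{\mathfrak g_-}$ are among the $\lambda_j(du(V))^2$, the remaining eigenvalues being zero. In rank one we view $\lambda_j$ as a linear form on $\mathbb R$.

The form $du$ is $G$-invariant. In rank one this follows from the spectrum of $B_V$. In rank two it follows from (F4), since $\rho$ is injective by (F1).

Choose a vector field on $M$ with $du(V)=e$ constant. Take $e$ outside the kernels of all those signed sums $\sum\pm\lambda_j$ that are non-zero forms. Lemma 2 then gives the trace condition. ∎

## 5. Proof of Theorem B

The key step is a lemma in plane topology. Degenerating neighbourhoods were used by Carrière [Ca]. Here a connectedness argument replaces his use of a proper group action.

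**Lemma 5.** *Let $Q$ be a connected Hausdorff surface, $p:Q\to\mathbb R^2$ a local homeomorphism, $f:Q\to\mathbb R$ continuous, and $\epsilon>0$. Suppose that for each $q\in Q$ the rectangle*
$$R(q)=p(q)+(-\epsilon e^{-f(q)},\epsilon e^{-f(q)})\times(-\epsilon e^{f(q)},\epsilon e^{f(q)})$$
*lifts to $Q$ through $q$. Then $p$ is a homeomorphism onto a product $I\times J$ of intervals.*

*Proof.* All rectangles below have sides parallel to the axes.

*A lift $\sigma$ of a closed rectangle minus a corner $c$ extends to $c$.* Suppose not. Then $c\notin R(\sigma\zeta)$ for every $\zeta$, since otherwise the lift of $R(\sigma\zeta)$ would extend $\sigma$. Consider the connected set of those $\zeta$ whose coordinates differ from those of $c$ by less than $\epsilon$. On this set $f\circ\sigma$ has no zero. Yet it is positive on the horizontal side through $c$ and negative on the vertical side, a contradiction.

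*If a horizontal and a vertical segment starting at $p(q)$ lift through $q$, so does the rectangle they span.* Write this rectangle as $[0,a]\times[0,b]$. The set of $(s,t)$ for which $[0,s]\times[0,t]$ lifts is relatively open. If its complement is non-empty, choose a point of it minimising $s+t$. Then $s,t>0$, and the lifts of the smaller rectangles give a lift of $[0,s]\times[0,t]$ minus its corner. This contradicts the first step.

So the maximal horizontal and vertical intervals that lift through $q$ span a product $I_q\times J_q$, which lifts to an open set $Q_q$. By the second step, $Q_q$ does not change when $q$ moves horizontally or vertically. The sets $Q_q$ therefore partition $Q$, so $Q=Q_q$. ∎

By Theorem A we may assume that $X$ is a plane wave. In rank two $X$ is distal by §4.4, and (F5) applies.

For $X=X_B$, the group $G$ consists of the maps
$$(v,x,u)\mapsto\big(v+r-\langle b'(u),\phi x+\tfrac12b(u)\rangle,\ \phi x+b(u),\ u+t\big).\tag{7}$$
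Here $b''=Bb$, and $\phi$ lies in the identity component of the centraliser of $B$ in $\mathrm O(E)$. Indeed, these maps are isometries. Conversely, an element of $\mathfrak h$ kills $\partial_v$. Modulo $\mathfrak g_+$ it also kills $\partial_u$, and it then commutes with the Jacobi operator $B$.

If $X$ is not distal, some $\phi$ has simple eigenvalues $e^{\pm s}\ne1$ with null eigenlines. The operator $B$ preserves these lines, and by self-adjointness it is scalar on their span. By hypothesis this plane $E_0$ is a full eigenspace of $B$, say with eigenvalue $\beta$.

Write $x=(y,z,x')$, with null coordinates $y,z$ on $E_0$ and $x'\in E_0^\perp$. Then $G$ acts on $(y,z,u)$ by
$$(y,z,u)\mapsto(e^sy+b_1(u),\ e^{-s}z+b_2(u),\ u+t),\qquad b_i''=\beta b_i .$$
We regard all coordinates as functions on $\widetilde M$.

**Step 1: $\mathrm{dev}$ is injective.** The flow of a vector field on $M$ with $du=1$ shows that each level $\{u=u_0\}\subset\widetilde M$ is non-empty, connected and simply connected.

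Apply Lemma 3 to the tower that forgets first $v$ and then $x'$. It shows that this level is a product $Q\times\{(v,x')\}$, where $Q=\{u=u_0,\ v=0,\ x'=0\}$. So $Q$ is a connected Hausdorff surface, and $p=(y,z)$ is a local diffeomorphism on it.

By a partition of unity, choose $f:\widetilde M\to\mathbb R$ with $f\circ g=f-s(g)$ for all deck transformations $g$. In the same way, choose vector fields $W_1,W_2$ on $M$, tangent to $\ker du$, with $dp(W_1)=(e^{-f},0)$ and $dp(W_2)=(0,e^f)$.

By compactness, there is $\epsilon>0$ such that $\exp(aW_1+bW_2)$ is defined at every point for $|a|,|b|<\epsilon$. Geodesics tangent to $\ker du$ are straight lines in the coordinates $(v,x)$. Projecting them to $Q$ verifies the hypothesis of Lemma 5. Hence $p$ maps $Q$ bijectively onto a product $I_{u_0}\times J_{u_0}$.

It remains to prove that $I_u=\mathbb R$ for all $u$. The argument for $J_u$ is the same.

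**Step 2: $t(\Gamma)$ is discrete.** The leaves of $\ker du$ are then closed affine manifolds with parallel volume. An endpoint of $I_u$ would give a hyperplane invariant under the holonomy of the leaf. This contradicts Lemma 1(b).

**Step 3: $t(\Gamma)$ is dense.** Suppose first that some element of $\Gamma$ has $s=t=0$ and $b_1\neq0$. Then $I_u$ is invariant under translation by $b_1(u)$. The set $\{u:I_u\ne\mathbb R\}$ is therefore contained in the discrete zero set of $b_1$. It is also $t(\Gamma)$-invariant, so it is empty.

Otherwise, consider the plane $\Sigma$ of solutions of $b''=\beta b$, identified with the hypersurfaces $\{y=b(u)\}$. The group $\Gamma$ acts on $\Sigma$ affinely, with linear parts $b\mapsto e^sb(\cdot-t)$. Commutators have $s=t=0$, so this action is abelian.

By Lemma 1(b) there is no common fixed point. Hence every linear part has eigenvalue 1. Since $t(\Gamma)$ is dense, this forces $\beta=\lambda^2>0$ and $s=\pm\lambda t$ for each element. A group is not the union of two proper subgroups, so we may choose the sign of $\lambda$ such that $s=\lambda t$ on all of $\Gamma$.

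The abelian action on the line $\Sigma/\mathbb Re^{\lambda u}$ contains a proper dilation, so it fixes a class $[b_0]$. Then $\Gamma$ changes the function $h=e^{-\lambda u}(y-b_0(u))$ only by constants. Thus $dh$ descends to $M$.

A vector field on $M$ with $du=0$ and $dh=1$ is complete. So $h$ takes all real values on each level of $u$, and $I_u=\mathbb R$. Hence $\mathrm{dev}$ is bijective. ∎

## 6. Proof of Theorem C

Part (1) follows from Theorem B and the Kath–Lyko theorem.

Let $n=3$. The trace condition excludes rank two, and it excludes a triple eigenvalue of $B$. So Theorems A and B give the completeness statement. They also reduce the classification to $X=X_B$ with $\lambda_1+\lambda_2+\lambda_3=0$.

Since $B$ is real, the triple $(\lambda_j)$ is, up to order, real, purely imaginary, or of one of the forms
$$(\lambda,\bar\lambda,-2\,\mathrm{Re}\,\lambda),\qquad(\lambda,-\bar\lambda,-2i\,\mathrm{Im}\,\lambda),\qquad\lambda^2\notin\mathbb R .$$

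Let $\mathcal S$ be the space of solutions of $b''=Bb$, with the Wronskian as symplectic form. The subgroup $N=\{t=0,\phi=1\}$ in (7) is the Heisenberg group of $\mathcal S$. Translation by $t$ acts on $\mathcal S$ by the shift $\Phi_t$, whose eigenvalues are $e^{\pm t\lambda_j}$.

### Necessity

If $B$ is diagonalisable with a repeated eigenvalue, the triple is $(\lambda,\lambda,-2\lambda)$, and (a) or (b) holds.

Otherwise $B$ is cyclic. Everything commuting with $B$ is then self-adjoint, so $G=N\rtimes\mathbb R$. Let $\Gamma\backslash X$ be a compact quotient, $U$ the hull of $\Gamma\cap N$, and $V$ the image of $\mathfrak u$ in $\mathcal S$. By Lemma 4(b), for $t\in t(\Gamma)$ the map $\Phi_t|_V$ has integral characteristic polynomial and determinant $\pm1$.

Suppose $t(\Gamma)$ is dense. This polynomial is then constant by continuity, which forces $V=0$. So the affine action of $\Gamma$ on $\mathcal S$ is abelian. Since $\Phi_t-1$ is invertible for small $t\neq0$, there is a common fixed point $b$. The invariant surface $\{x=b(u)\}$ contradicts Lemma 1(b).

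So $t(\Gamma)=t_0\mathbb Z$ with $t_0\ne0$, and $U$ is simply transitive on each level of $u$. The algebra $\mathfrak u$ contains the centre of $\mathfrak n$, since otherwise $V$ would be a four-dimensional isotropic subspace of $\mathcal S$. Therefore:

$(*)$ *For every $u$, evaluation $b\mapsto b(u)$ is an isomorphism $V\to E$.*

Put $\Phi=\Phi_{t_0}$. There are four cases.

*$B$ has a Jordan block.* Let $\lambda^2$ be its eigenvalue and $\ell$ its null eigenvector. Let $\nu$ be the logarithm of the unipotent part of $\Phi$. The kernel of $\nu$ consists of the solutions with values in $\ell^\perp$, and its image of those with values in $\mathbb R\ell$. By $(*)$, $0\neq\nu V\subset V$.

If $\lambda$ is imaginary, every element of $\nu V$ has a zero, contradicting $(*)$. If $\lambda$ is real, note that $\det\Phi|_{\nu V}=\pm1$, because the Jordan decomposition on $\mathfrak u$ is rational. So $\nu V$ contains both $e^{\pm\lambda u}\ell$. It therefore contains $\sinh(\lambda u)\ell$, again contradicting $(*)$.

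In the other three cases, $B$ has distinct eigenvalues.

*Exactly one $\lambda_j$ is imaginary.* Split $V$ according to whether the eigenvalues of $\Phi$ have modulus one. By $(*)$, $V$ contains a non-zero trigonometric solution with values in a line. This solution has a zero, contradicting $(*)$.

*All $\lambda_j$ are imaginary.* By Kronecker's theorem, the eigenvalues of $\Phi|_V$ are roots of unity. By $(*)$, they include one of $e^{\pm t_0\lambda_j}$ for every $j$. This gives (a).

*No $\lambda_j$ is imaginary.* Express evaluation at $0$ in eigenbases of $\Phi|_{V_{\mathbb C}}$ and $B$. Some term in the expansion of its determinant is non-zero. So the eigenvalues of $\Phi|_V$ are $e^{s_jt_0\lambda_j}$, $j=1,2,3$, with signs $s_j$. The condition $|\det\Phi|_V|=1$ gives $\sum s_j\,\mathrm{Re}\,\lambda_j=0$. Since $\sum\mathrm{Re}\,\lambda_j=0$ and no term vanishes, the signs agree. This gives (c).

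### Sufficiency

We use the construction of [KO2]. Suppose $V\subset\mathcal S$ satisfies $(*)$, and let $U$ be its preimage in $N$. Then $U$ is simply transitive on each level of $u$. If an element $g$ of the form (7) with $t\neq0$ normalises a lattice $\Lambda\subset U$, then $\Lambda\rtimes\langle g\rangle$ acts properly, freely and cocompactly.

*Case (a).* Write $\lambda_j=i\mu_j$ and $\theta_j=\mu_ju+c_j$, with $\sum c_j=0$. Modulo $\pi$, the curve $u\mapsto(\theta_j)$ is closed in a two-dimensional torus. So we can choose the $c_j$ so that it avoids the origin.

In an eigenbasis of $B$, let $V$ be spanned by the columns of
$$\begin{pmatrix}\cos\theta_1&\sin\theta_1&0\\ \cos\theta_2&0&\sin\theta_2\\ \cos\theta_3&-\sin\theta_3&-\sin\theta_3\end{pmatrix}.$$
Since $\sum\theta_j=0$, the determinant equals $-\frac12\sum\sin^2\theta_j$, which never vanishes. So $(*)$ holds.

The group $U$ is abelian or the product of $\mathbb R$ with a Heisenberg group, so it has a lattice. Let $g$ be translation by a common period, which centralises $U$.

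*Cases (b) and (c).* The operator $B$ has a real self-adjoint square root $C$ with eigenvalues $\lambda_j$. The space $V=\{e^{uC}x:x\in E\}$ is Lagrangian and satisfies $(*)$. So $U\cong V\times\mathbb R$. It suffices to find $t\ne0$ and $\phi$ such that $\phi e^{tC}$ preserves a lattice in $E$.

A semisimple operator with integral characteristic polynomial and determinant one preserves a lattice. In case (c), take $\phi=1$.

In case (b), the repeated eigenspace is a definite or a Lorentzian plane. If it is definite, choose $t$ and a rotation $\phi$ giving the characteristic polynomial $T^3-T-1$. If it is Lorentzian, choose $t$ and a boost $\phi$ giving $T^3-6T^2+9T-1$, which has three positive roots different from 1. ∎

## 7. Proof of Corollary D

Now let $X$ be any simply connected symmetric space of signature (2,2) and non-constant curvature, and let $M$ be a closed model. By Theorem C we may assume that $X$ is decomposable or semisimple. We again pass to finite covers. A factor of non-zero constant curvature corresponds to a semisimple ideal of $\mathfrak g$, so the identity component of the isometry group preserves it.

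*$X$ is a product of two surfaces.* At least one factor is curved. If the factors are definite, changing the sign of one gives a Riemannian metric on $M$ with the same connection, so $M$ is complete. If they are Lorentzian, the area form of the curved factor is exact on $M$, as in §4.1. Then the volume form is exact, which is impossible.

*$X$ is the product of a line and an indecomposable three-dimensional space.* Up to sign, the latter is Lorentzian. By [CW], it has non-zero constant curvature or is a Cahen–Wallach space. In the first case, changing the sign of the line makes $M$ Lorentzian up to sign, so it is complete by [AH]. In the second case, the Ricci tensor determines $\pm du$. A vector field with $du=1$ has exactly one non-zero Jacobi eigenvalue, contradicting Lemma 2.

*$X$ is indecomposable and semisimple.* By Berger's classification [Be], its symmetric pair is one of
$$(\mathfrak{sl}_3\mathbb R,\mathfrak{gl}_2\mathbb R),\qquad(\mathfrak{sl}_2\mathbb C,\mathbb C),\qquad(\mathfrak{su}(1,2),\mathfrak u(1,1)).$$
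Benoist and Labourie [BL] proved that a semisimple symmetric space has no closed model if the centre of its isotropy algebra contains a non-zero hyperbolic element. This excludes the first two pairs.

In the third case, $M$ is a compact complex surface whose universal cover immerses holomorphically in $\mathbb{CP}^2$. It is indefinite Kähler–Einstein with non-zero constant, so $c_1^2<0$. Its projective structure gives $c_1^2=3c_2$, so $c_2<0$.

By the Enriques–Kodaira classification [BHPV], a compact complex surface with $c_2<0$ is a possibly blown-up ruled surface. A general fibre is a rational curve on which $c_1$ has degree 2. But this curve lifts to $\widetilde M$ and maps to $\mathbb{CP}^2$, so that degree is divisible by 3, a contradiction. ∎
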